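\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fX}{\mathfrak X}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title[Self-repelling random walks on strips]{Recurrence and convergence of polynomially self-repelling random walks on arbitrary strips}
\author{Claude}
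\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known limit theorems for T\'oth's polynomially self-repelling walk use its representation by independent urns, which is available only on trees. We treat this walk on every bounded degree graph roughly isometric to $\Z$. Examples are ladders, cylinders, and $\Z$ with symmetric jumps of finite range. For every exponent $\alpha>0$ we prove that the walk is recurrent and satisfies T\'oth's Ray--Knight theorem in a harmonic coordinate. If volume is asymptotically linear in that coordinate, as it is on periodic graphs, then the rescaled walk converges to the polynomially self-repelling motion. The walk starts from zero local times, and no symmetry of the graph or smallness of the interaction is assumed.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper grows out of the work of Kosygina, Mountford and Peterson \cite{KMP} on the self-interacting random walks of T\'oth \cite{T}. A polynomially self-repelling walk crosses an edge with probability proportional to $w(n)\sim n^{-\alpha}$, where $n$ is the number of earlier crossings of that edge. For the nearest neighbor walk on $\Z$, T\'oth found a Ray--Knight theorem identical to that of a multiple of a Brownian motion perturbed at extrema (BMPE). It was shown in \cite{KMP} that no multiple of a BMPE is the scaling limit, and the existence of a limit was posed as a problem. Yu \cite{Yu} and Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP} have recently solved it. The limit is a new process, the \emph{polynomially self-repelling motion}.

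All these results rest on one exact property of trees: the departures from different sites are generated by independent urns. Local time profiles are then Markov chains in the space variable. On a ladder, or on $\Z$ with jumps $\pm1,\pm2$, the walk can leave a site along one edge and return along another, and this structure is lost. It is therefore natural to ask whether the new process is a universal limit or a feature of one solvable model. To our knowledge even recurrence on the ladder was open. For other edge interactions, recurrence on such graphs has been obtained from the mixture representation of linear reinforcement \cite{MR}, or in restricted ranges of parameters, as for once-reinforced walks \cite{KSS}.

We prove recurrence and universality for all $\alpha>0$ on all graphs which are one-dimensional at large scales. The proof does not use urns. It follows instead the electrical currents in the network which the walk is modifying.

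\subsection{Model description}

\begin{definition}
A connected simple graph $G=(V,E)$ with edge weights $(a_e)$ is a \emph{strip} if there are $D<\infty$ and a partition of $V$ into non-empty \emph{layers} $V_j$, $j\in\Z$, with the following properties. Each layer is connected and has at most $D$ vertices, each edge lies within a layer or joins consecutive layers, and $D^{-1}\le a_e\le D$.
\end{definition}

Every connected bounded degree graph roughly isometric to $\Z$ has such a partition (Appendix~\ref{app}). This includes all connected \emph{periodic} graphs, that is, those with a free action of $\Z$ and finitely many orbits of edges.

Fix $\alpha>0$ and $w:\N_0\to(0,\infty)$ such that $r:=1/w$ satisfies
\begin{equation}\label{w}
\lim_{n\to\infty}n\left(\frac{r(n+1)}{r(n)}-1\right)=\alpha .
\end{equation}
The polynomially self-repelling weights of \cite{T,KMP,KMMP,Yu} satisfy \eqref{w}. The walk starts at $X_0\in V_0$. Let $n_e(t)$ be the number of crossings of the undirected edge $e$ during the first $t$ steps. Then
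\begin{equation}\label{rule}
P(\text{step $t+1$ crosses }e\mid X_0,\dots,X_t)=\frac{a_e\,w(n_e(t))}{\sum_{f\ni X_t}a_f\,w(n_f(t))},\qquad e\ni X_t .
\end{equation}

\subsection{Main results}

The relevant fixed conductances turn out to be
\[
b_e:=a_e^{1/(1+\alpha)} .
\]
\emph{Cut $j$} is the set of edges between $V_{j-1}$ and $V_j$. There is a unique $b$-harmonic function $h:V\to\R$ with bounded gradient and $h(X_0)=0$ such that $b\nabla h$ has flux $1$ through each cut from left to right. Let $\pi(e)$ be the larger of the layer indices of the endpoints of $e$, and put
\[
h_0=0,\qquad h_{j+1}-h_j=\sum_{\pi(e)=j}b_e(\nabla h(e))^2 .
\]
These increments are bounded away from $0$ and $\infty$, and $h=h_j+O(1)$ on $V_j$ (Appendix~\ref{app}). Choose an edge $e_j$ in each cut $j$, and define the rescaled local times and their inverses by
\begin{equation}\label{LN}
L^N_t(x)=\frac{n_{e_j}(\fl{N^2t})}{b_{e_j}N}\quad\text{if }h_j\le Nx<h_{j+1},\qquad \tau^N_{x,u}=\inf\{t:L^N_t(x)\ge u\}.
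\end{equation}
Let $Z_u$ start at $u$ and be $(2\alpha+1)^{-1}$ times a squared Bessel process of dimension $1$, absorbed at $0$.

\begin{theorem}\label{thmRK}
On every strip the walk almost surely visits each vertex infinitely often. For every $u>0$, the processes $(L^N_{\tau^N_{0,u}}(x))_{x\ge0}$ and $(L^N_{\tau^N_{0,u}}(-x))_{x\ge0}$ converge jointly in law to two independent copies of $Z_u$.
\end{theorem}

Let $\fX_\alpha$ be the polynomially self-repelling motion. We normalize it as the limit of $n^{-1/2}X_{\fl{nt}}$ for the nearest neighbor walk on $\Z$ with $a_e=1$ and $w(n)=(n+1)^{-\alpha}$ \cite[Theorem 2.10]{KMMP}.

\begin{theorem}\label{thmFCLT}
Let $b(v)=\sum_{e\ni v}b_e$, and suppose that for some $\sigma>0$
\begin{equation}\label{vol}
\lim_{x\to\infty}\frac1x\sum_{0\le h(v)\le x}b(v)=\lim_{x\to\infty}\frac1x\sum_{-x\le h(v)\le 0}b(v)=\frac2{\sigma^2}.
\end{equation}
Then, in the Skorokhod space $D([0,\infty))$,
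\[
\left(\frac{h(X_{\fl{nt}})}{\sqrt n}\right)_{t\ge0}\ \Longrightarrow\ \big(\fX_\alpha(\sigma^2t)\big)_{t\ge0}\qquad\text{as }n\to\infty .
\]
\end{theorem}

By uniqueness of $h$, its gradient is periodic when the weighted graph is periodic, and then \eqref{vol} holds. By the ergodic theorem, \eqref{vol} also holds almost surely for stationary ergodic weights in $[D^{-1},D]$ on a cylinder, so there the convergence is quenched. In the next two cases $h$ is linear, and Brownian scaling of $\fX_\alpha$ gives the following.

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item Let $G=\Z\times G_0$ with $a_e=1$, where $G_0$ is a finite connected graph with $k$ vertices and $l$ edges. The diffusively rescaled $\Z$-coordinate of the walk converges to $\sqrt{k/(k+l)}\,\fX_\alpha$.
\item Let $p$ be a symmetric probability on $\Z\setminus\{0\}$ whose support is finite and generates $\Z$, and let $a_{\{x,y\}}=p(y-x)$. The diffusively rescaled walk converges to $\sigma_p\fX_\alpha$, where
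\[
\sigma_p^2=\frac{\sum_kk^2\,p(k)^{1/(1+\alpha)}}{\sum_kp(k)^{1/(1+\alpha)}} .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
For fixed $t$, $\fX_\alpha(t)$ has the law of $\sqrt{2\alpha+1}\,W^{1/2,1/2}(t)$, where $W^{1/2,1/2}$ is the BMPE with both parameters equal to $1/2$ \cite{T,KMP,KMMP}. Hence the phenomenon exposed in \cite{KMP} occurs on all these graphs: the limit has the one-dimensional marginals of a multiple of a BMPE without being one. We use \cite{KMMP} only to name the limit. For $G=\Z$ our argument gives another proof of its existence.
\end{remark}

The proof has three ingredients.

First, we evaluate along the walk a potential for the current conductances. Potentials of this kind have been used for recurrence questions in \cite{Dav,ABGK,PR}. The updates of the conductances produce a correction term. On a graph with cycles and no symmetry, this term is a priori large enough to change the Bessel dimension in the Ray--Knight theorem. We show that it cancels, because the Green function is symmetric.

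Second, the resulting martingales evolve in time, while a Ray--Knight theorem describes evolution in space. We pass from one to the other by a coupling. Across an interval of length $\delta$, local times are transmitted, up to an error $o(\delta)$, by a reflected Brownian motion. The motions attached to different intervals are independent.

Third, these estimates give no information where local times are of order one, and the walk might escape through that region. We exclude this by an induction on scales. In it, a gluing inequality for walks with adversarial boundary behavior takes the place of the spatial Markov property.

The last step, recovering the path from jointly observed local time profiles, follows an idea of \cite{TW,KP,KMMP}.

\begin{remark}[and an open problem]
The interaction in \eqref{w} weakens as local times grow, and we use this throughout. Our results do not cover exponential weights, for which one expects the true self-repelling motion of \cite{TW}. They also do not cover graphs of unbounded width.
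\end{remark}

\subsection{Organization of the paper}
Section~\ref{two} states four propositions and derives both theorems from them. The propositions are proved in Sections~\ref{three}--\ref{five}, which correspond to the three ingredients above. Appendix~\ref{app} contains the deterministic facts about strips.

\subsection{Notation}
We put $\beta=2\alpha+1$. Unless other parameters have been fixed, the constants $c,C>0$ depend only on $w$ and $D$. The number of crossings of cut $j$ in the first $t$ steps is $K_t(j)$. Distances are measured in layers, with $|e-f|=|\pi(e)-\pi(f)|$. A sequence of processes is \emph{$C$-tight} if it is tight and its limit points are continuous.

Let $\bar r(n)=\sum_{k<n}r(k)$. By \eqref{w}, $r$ is eventually increasing and regularly varying with index $\alpha$. Thus, locally uniformly in $x\ge0$,
\begin{equation}\label{rv}
\frac{r(\fl{xN})}{r(N)}\to x^\alpha,\qquad \frac{\bar r(\fl{xN})}{Nr(N)}\to\frac{x^{\alpha+1}}{\alpha+1}.
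\end{equation}
Also $c\le r(n)/r(k)\le C(\frac{n+1}{k+1})^{\alpha+1}$ for $k\le n$, and $\sum_{k<n}|r(k+1)-r(k)|\le Cr(n)$.

\section{Recurrence and convergence: proofs of Theorems \ref{thmRK} and \ref{thmFCLT}}\label{two}

A \emph{window} is a finite interval $J=[j_-,j_+]$ of layers. The graph $G_J$ is obtained by contracting everything to the left of $J$ to a vertex $\partial_-$, contracting everything to the right to $\partial_+$, and deleting loops. We regard $\partial_\pm$ as layers $j_\pm\pm1$ and call the other vertices \emph{inner}. The left and right cuts of $J$ are the cuts $j_-$ and $j_++1$.

A \emph{$J$-walk} is an infinite random path in $G_J$, with a given starting vertex and zero initial counts, whose steps from inner vertices obey \eqref{rule}. Its steps from $\partial_\pm$ may have any conditional law. The \emph{trace} of a path on $J$ is the sequence of its steps along edges of $G_J$. The trace of $X$ is a $J$-walk, provided we continue it as a $J$-walk if it is finite. The same holds for the trace of a $J'$-walk when $J'\supset J$.

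\medskip
\noindent(i) \textbf{Limits in a window.}
Given an \emph{origin} $h_*\in\R$, let $j_N(x)$ be the index $j$ with $h_j\le h_*+Nx<h_{j+1}$, and let
\[
J_N[x,y]=\big[\,j_N(x)-\lceil\sqrt N\rceil,\ j_N(y)+\lceil\sqrt N\rceil\,\big].
\]
For a walk in such a window, define $L^N$ and $\tau^N$ by \eqref{LN} with $j=j_N(x)$. Put $X^N_t=(h_j-h_*)/N$, where $j$ is the layer occupied after $\fl{N^2t}$ steps. For an interval $I$ with dyadic endpoints put
\[
Y^{N,I}_t=\frac12\int_I\sgn(X^N_t-z)\,L^N_t(z)^\alpha\,dz .
\]

\begin{definition}\label{field}
An \emph{$\alpha$-field} on a closed interval $\mathbb I$ consists of a jointly continuous random function $L_t(x)$, $t\ge0$, $x\in\mathbb I$, which is non-decreasing in $t$ and has $L_0\equiv0$, and of continuous processes $Y^I$ indexed by the intervals $I=[x,y]\subset\mathbb I$ with dyadic endpoints. With $U=L^{\alpha+1}/(\alpha+1)$ and $R^I_t=\int_IL_t(z)^\alpha dz$, we require the following.
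\begin{enumerate}[(a)]
\item $|Y^I|\le R^I/2$. The process $U(x)$ increases only when $Y^I=-R^I/2$, and $U(y)$ increases only when $Y^I=R^I/2$.
\item The processes $M^I=Y^I-\frac12U(x)+\frac12U(y)$ are local martingales in the filtration of $(L,Y)$. They satisfy $\langle M^I\rangle_t=\beta^{-1}\int_IL_t(z)^\beta dz$, and $\langle M^I,M^{I'}\rangle=0$ if $I$ and $I'$ have disjoint interiors.
\end{enumerate}
\end{definition}

\begin{proposition}\label{window}
Fix dyadic $x_-<x_+$. For each $N$ take any origin and any $J_N[x_-,x_+]$-walk. Then $L^N$ and the $Y^{N,I}$ are $C$-tight, the times $\tau^N_{x,u}$ are tight, and every subsequential limit of $(L^N,Y^N)$ is an $\alpha$-field on $[x_-,x_+]$.
\end{proposition}

\noindent(ii) \textbf{Ray--Knight curves.}
Consider an $\alpha$-field. Let $x$ be dyadic, let $u>0$, and let $S$ be any finite random time with $L_S(x)=u$. The \emph{right curve from $(x,u)$} is $(L_S(x+y))_{y\ge0}$, stopped at its first zero. The \emph{left curve} is defined symmetrically.

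\begin{proposition}\label{curves}
The joint law of any finite family of curves depends only on $\alpha$, on $\mathbb I$, and on their starting points and directions. A curve from $(x,u)$ has the law of $Z_u$. The right curves with $x\ge0$ are independent of the left curves with $x\le0$.
\end{proposition}

\noindent(iii) \textbf{The boundary of the range.}
For a $J$-walk started at $\partial_-$, consider the probability that it reaches $\partial_+$ having crossed the left cut at most $k$ times. Let $\fq(k,n)$ be the supremum of this probability over all windows with $n$ layers and all such walks.

\begin{proposition}\label{escape}
There is $\gamma>0$ such that $\fq(k,n)\le C(k/n)^\gamma$ for all $k,n\in\N$.
\end{proposition}

\begin{proposition}\label{absorb}
Consider the walk $X$ with $h_*=0$. For dyadic $x\ge0$ and $u>0$, every subsequential limit of $(L^N_{\tau^N_{x,u}}(y))_{y\ge x}$ vanishes identically after its first zero.
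\end{proposition}

The mirror images of the last two statements follow by reversing the order of the layers.

\subsection{Proof of Theorem \ref{thmRK}}
The probability that $X$ reaches $V_{n+1}$ with $K(1)\le k$ is at most $\fq(k,n)$, which tends to $0$ as $n\to\infty$. The same holds on the left. Thus, whether or not its range is finite, $X$ visits some vertex infinitely often. By Lemma~\ref{compar} below, all edges at such a vertex are crossed infinitely often. Recurrence follows.

Take $h_*=0$. Proposition~\ref{escape} and Lemma~\ref{compar} give, for $0<x<y$,
\begin{equation}\label{slow}
\limsup_{N\to\infty}P\big(X^N\text{ reaches }y\text{ while }L^N(x)\le\eta\big)\le C\left(\frac{\eta}{y-x}\right)^\gamma,
\end{equation}
and likewise on the negative axis. Apply Proposition~\ref{window} to the trace of $X$ on a window containing $\pm1$ and $x$. It shows that the values of $L^N(\pm1)$ at a fixed time $t$, and at the time $\tau^N_{x,u}$, are tight. By \eqref{slow}, the range of $X^N$ up to these times is tight.

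Hence, up to these times, $X$ coincides with its trace on $J_N[-y,y]$ with probability close to $1$ when $y$ is large. The conclusions of Proposition~\ref{window} therefore hold for $X$ itself, on the whole line. For property (b), stop when $L$ reaches a given level on a given compact set. The martingales are then bounded, and the martingale identities survive the limit $y\to\infty$.

Take a subsequential limit of $(L^N,Y^N)$ jointly with the times $\tau^N_{x,u}$, for dyadic $x$ and rational $u>0$. We may include any one further value of $u$. The limiting times satisfy $L_{\tau_{x,u}}(x)=u$. Put $\Lambda_{x,u}=L_{\tau_{x,u}}$. By Proposition~\ref{absorb}, the restrictions of $\Lambda_{x,u}$ to $[x,\infty)$ for $x\ge0$, and to $(-\infty,x]$ for $x\le0$, are curves in the sense of (ii). We call them the \emph{outward curves}. Proposition~\ref{curves} with $x=0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thmFCLT}}
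We first show that $X^N$ is $C$-tight. Its range is tight and its jumps are $O(1/N)$. So it suffices to rule out fast crossings of a fixed interval $I=[x,y]$ with dyadic endpoints, where, say, $0<x<y$. When a crossing in either direction ends, $y$ has been visited. By \eqref{slow} and the $C$-tightness of $L^N$, the quantity $\int_I(L^N)^\alpha$ is then bounded away from zero in probability. During the crossing $Y^{N,I}$ changes by at least half of this quantity. Since $Y^{N,I}$ is $C$-tight, the claim follows.

Add $X^N$ to the subsequential limit above, and call its limit $\mathcal X$. Then $\mathcal X(\tau_{x,u})=x$. The number of steps equals $\sum_en_e$, so \eqref{vol} and Proposition~\ref{reg}(i) give
\begin{equation}\label{area}
\sigma^2\tau_{x,u}=\int_\R\Lambda_{x,u}(z)\,dz ,
\end{equation}
and more generally $\sigma^2t=\int L_t$. Thus for $s<t$ there are a dyadic $x$ and a rational $u$ with $L_s(x)<u<L_t(x)$. Hence the times $\tau_{x,u}$ are dense.

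We claim that each profile $\Lambda_{x,u}$ is a fixed function of the outward curves. This is clear for $x=0$, and by symmetry we may take $x>0$. The profiles are totally ordered. For dyadic $0\le z<x$, the law of $\Lambda_{z,u'}(x)$ has no atom at $u$. Therefore, almost surely,
\[
\Lambda_{x,u}(z)=\inf\{u'\in\mathbb Q_{>0}:\Lambda_{z,u'}(x)>u\}.
\]
In particular, $v:=\Lambda_{x,u}(0)$ is a function of the right outward curves. For $z<0$ we have, with $\sup\varnothing=0$,
\[
\sup_{u'<v}\Lambda_{0,u'}(z)\le\Lambda_{x,u}(z)\le\inf_{u'>v}\Lambda_{0,u'}(z).
\]
For deterministic $v\ge0$ the two bounds agree almost surely, because the law of $Z_{u'}$ is continuous in $u'\ge0$. Our $v$ is independent of the left outward curves, so they agree here as well. This proves the claim.

By \eqref{area} and continuity, $(\mathcal X(t/\sigma^2))_{t\ge0}$ is a fixed function of the outward curves. By Proposition~\ref{curves}, its law depends only on $\alpha$, and not on $G$, $w$ or the subsequence. Taking $G=\Z$ identifies it as $\fX_\alpha$. Finally, take $N=\fl{\sqrt n}$. \qed

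\section{Results about the evolving network}\label{three}

\subsection{Currents}
An oriented edge $e$ has tail $e^-$, head $e^+$ and reversal $\bar e$, and $\nabla g(e)=g(e^+)-g(e^-)$. A flow is an antisymmetric function $\theta$ of oriented edges, and $\dv\theta(v)=\sum_{e^-=v}\theta(e)$. In a sum of products of two flows each edge is counted once, so that $\sum_e\nabla g(e)\theta(e)=-\sum_vg(v)\dv\theta(v)$.

Fix resistances $\rho$ on $G_J$. A \emph{current} is a flow $i$ with $\rho i=\nabla g$. We normalize its \emph{potential} $g$ by $g(\partial_-)+g(\partial_+)=0$. Let $i^{vv'}$ be the unit current from $v$ to $v'$, and let
\[
\vartheta^y=\tfrac12\big(i^{y\partial_-}+i^{y\partial_+}\big).
\]
These flows are bounded by $1$. Suppose that $i$ and $i'$ are currents with the same divergence, for resistances $\rho$ and $\rho'$ respectively, and let $\vartheta^y$ refer to $\rho$. Then
\begin{equation}\label{pot}
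g'(y)=-\sum_e\rho'_e\,i'(e)\,\vartheta^y(e),\qquad g(y)=-\sum_e\rho_e\,i'(e)\,\vartheta^y(e).
\end{equation}
Both formulas are summations by parts. In the second we also replaced $i$ by $i'$, which is allowed because $i-i'$ is divergence free and $\rho\vartheta^y$ is a gradient. Taking differences gives
\begin{equation}\label{pert}
\rho'_e\,i'(e)-\rho_e\,i(e)=\sum_f(\rho'_f-\rho_f)\,i'(f)\,i^{e^-e^+}(f).
\end{equation}

We write $i^\circ=b\nabla h$, and we use bars for currents in the resistances $1/b_e$. The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{decay}
Suppose that $\rho_e\le\kappa\rho_f$ whenever $|e-f|\le2$. Suppose that within distance $d$ of the edge $e$ the flow $i$ is a current, is divergence free, is bounded by $2$, and has zero flux through the cuts. Then
\[
i(e)^2\le C(d+1)\,\frac{\max\rho}{\min\rho}\,e^{-cd/\kappa}.
\]
\end{lemma}

\begin{lemma}\label{homog}
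Let $v,v'$ lie in layers $j\le j'$.
\begin{enumerate}[(a)]
\item In $G_J$ we have $\big|\bar\imath^{\,vv'}(e)-i^\circ(e)\ind_{\{j\le\pi(e)<j'\}}\big|\le Ce^{-cd}$, where $d$ is the distance from $e$ to $\{v,v'\}$.
\item If $\psi$ has bounded gradient, then $\sum_{j\le\pi(e)<j'}i^\circ(e)\nabla\psi(e)=\psi(v')-\psi(v)+O(\|\nabla\psi\|_\infty)$.
\end{enumerate}
\end{lemma}

\subsection{A martingale identity}
In the rest of this section $X$ is a $J$-walk, and $\mathsf e_s$ is the oriented edge from $X_s$ to $X_{s+1}$. Put $\rho_e(s)=r(n_e(s))/a_e$. For inner $v$ and oriented $e$ let
\[
T_t(v)=\sum_{s<t}\frac{\ind_{\{X_s=v\}}}{\sum_{f\ni v}1/\rho_f(s)},\qquad \mathcal E_t(e)=\sum_{s<t}\rho_e(s)\ind_{\{\mathsf e_s=e\}},
\]
and let $T_t(\partial_\pm)=0$. The clock $T(v)$ is an averaged version of Rubin's clock \cite{Dav}. By \eqref{rule}, if $e^-$ is inner then
\begin{equation}\label{clock}
\mathcal E_t(e)-T_t(e^-)\ \text{ is a martingale},\qquad \mathcal E_t(e)+\mathcal E_t(\bar e)=\bar r(n_e(t))/a_e .
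\end{equation}

Fix vertices $v,v'$. Let $i_s$ be the unit current from $v$ to $v'$ in the resistances $\rho(s)$, and let $g_s$ be its potential. Let $\Delta_s$ be the change in the resistance of $\mathsf e_s$ caused by that step. By \eqref{pot},
\[
g_{s+1}(y)-g_s(y)=-\Delta_s\,i_{s+1}(\mathsf e_s)\,\vartheta_s^y(\mathsf e_s).
\]
At an inner vertex the conditional mean of $\nabla g_s(\mathsf e_s)$ is $\dv i_s(X_s)/\sum_{f\ni X_s}\rho_f(s)^{-1}$. Consequently
\begin{equation}\label{identity}
g_t(X_t)-g_0(X_0)=M_t+T_t(v)-T_t(v')+\Xi_t+\Gamma_t .
\end{equation}
Here the martingale $M$ is the sum of the centered increments $\nabla g_s(\mathsf e_s)$ over the steps from inner vertices, and
\[
\Xi_t=\sum_{s<t,\ X_s=\partial_\pm}\nabla g_s(\mathsf e_s),\qquad \Gamma_t=-\sum_{s<t}\Delta_s\,i_{s+1}(\mathsf e_s)\,\vartheta_s^{X_{s+1}}(\mathsf e_s).
\]

\subsection{Regularity of local times}

\begin{lemma}\label{compar}
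Let $v$ be a vertex at which a walk obeys \eqref{rule}, and let $z\ge1$. With probability at least $1-e^{-cz}$, we have $n_e(t)\le C(n_f(t)+z)$ for all $t$ and all $e,f\ni v$.
\end{lemma}

\begin{proof}
Each departure from $v$ uses a least crossed edge with conditional probability at least $c_0>0$. By an exponential supermartingale bound, outside probability $e^{-cz}$ the first $k$ departures include at least $c_0k/2-z$ of this kind, simultaneously for all $k$. Any $\deg v$ such departures raise $\min_{f\ni v}n_f$ by at least one. On the other hand, $n_e\le2k+1$ as long as only $k$ departures have been made.
\end{proof}

Let $m=\lceil(\log N)^{2\alpha+4}\rceil$. The \emph{core} of a window is the part at distance at least $m$ from both ends. Let $\zeta$ be the first time at which some $n_e$ equals $N$.

\begin{proposition}\label{reg}
There is a sequence $\epsilon_N\to0$ with the following property. Let $\sqrt N\le|J|\le N$ and $N^{-1/2}\le z\le1$. For every $J$-walk, outside an event of probability $C\exp(-cz^{-1/3})+CN^{-2}$, for all $t\le\zeta$ and all $e,f$ with $|e-f|\le zN$:
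\begin{enumerate}[(i)]
\item $|n_e(t)/b_e-n_f(t)/b_f|\le(Cz^c+\epsilon_N)N$ if $e$ and $f$ are in the core;
\item $n_e(t)\le Cn_f(t)+(Cz^c+\epsilon_N)N$;
\item $|\mathcal E_t(e)-\mathcal E_t(\bar e)|\le\epsilon_NNr(N)$ if $e$ is in the core.
\end{enumerate}
\end{proposition}

\begin{proof}
We discard without further comment events whose probability decays faster than every power of $N$. Since layers are connected, Lemma~\ref{compar} lets us assume that
\begin{equation}\label{ell}
n_e\le C(n_f+\log^2N)\qquad\text{whenever }|e-f|\le2 .
\end{equation}
All martingales are stopped at $\zeta$ and at the first failure of \eqref{ell}. Up to time $\zeta\le CN^2$ the resistances lie in $[c,Cr(N)]$, and Lemma~\ref{decay} applies with $\kappa=C(\log N)^{2\alpha+2}$. It gives $|i_s(e)|\le N^{-10}$ for edges at distance at least $m/2$ from the span of $v$ and $v'$.

Let $v,v'$ be at distance $d$. By \eqref{pot} and the bound on the total variation of $r$,
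\[
|g_0(X_0)|+|g_t(X_t)|+|\Gamma_t|\le C(d+m)r(N).
\]
The increments of $M$ have predictable bounds whose squares sum to at most $C(d+m)Nr(N)^2$. Put $x=((d+m)/N)^{1/3}$. Azuma's inequality and \eqref{identity} show that, outside probability $2e^{-c/x}$,
\begin{equation}\label{Tdiff}
\sup_{t\le\zeta}|T_t(v)-T_t(v')+\Xi_t|\le Cx\,Nr(N).
\end{equation}
If $v$ and $v'$ are in the core, then $\Xi$ is negligible.

Apply \eqref{Tdiff} to all core pairs at distance at most $\sqrt N$. Apply it also to the endpoints of all dyadic blocks of core layers with lengths between $\sqrt N$ and $zN$. Summing over the dyadic scales, we find that, outside the stated probability,
\[
|T_t(v)-T_t(v')|\le Cz^{1/3}Nr(N)
\]
for all core pairs at distance at most $zN$. For neighbors the bound is $CN^{5/6}r(N)$.

By Azuma's inequality, the martingales in \eqref{clock} are at most $N^{2/3}r(N)$ in absolute value. This gives (iii). Together with \eqref{rv} and $a_e=b_e^{\alpha+1}$, it also gives, uniformly in the core,
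\begin{equation}\label{Tn}
\frac{2T_t(e^\pm)}{Nr(N)}=\frac1{\alpha+1}\left(\frac{n_e(t)}{b_eN}\right)^{\alpha+1}+o(1).
\end{equation}
Hence (i) holds.

For (ii), take $v=\partial_-$ and $v'$ at distance $2m$ from it. The steps from $\partial_+$ contribute negligibly to $\Xi$. The function $g_s-g_s(\partial_-)$ is non-negative, and it is harmonic on the first layer. Once $K_s(j_-)\ge\sqrt N$, \eqref{ell} shows that all resistances touching that layer are comparable to $r(K_s(j_-))$. The layer is connected, so by harmonicity the values of $g_s-g_s(\partial_-)$ on it are comparable to one another. Since the total current is $1$, they are comparable to $r(K_s(j_-))$.

Every second crossing of the left cut is a step from $\partial_-$. Thus, up to errors $o(Nr(N))$, the term $\Xi_t$ lies between $c\,\bar r(K_t(j_-))$ and $C\,\bar r(K_t(j_-))$. By \eqref{Tdiff} and \eqref{Tn}, $K_t(j_-)$ is comparable to the counts at $v'$, up to $o(N)$.

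Apply this conclusion to the traces on the windows $[j,j_+]$, $j_-\le j\le j_-+m$, and symmetrically on the right. With \eqref{ell}, it shows that every count outside the core is comparable, up to $o(N)$, to a core count within distance $3m$. Now (ii) follows from (i).
\end{proof}

\subsection{Proof of Proposition \ref{window}}

\emph{Step 1: tightness of local times.}
Use Proposition~\ref{reg} with $HN$ in place of $N$, where $H$ is a large integer, and write $\zeta_H$ for the corresponding stopping time. By (ii) with $z=C/H$, all counts at time $\zeta_H$ are at least $cHN$, with probability tending to $1$ as $N\to\infty$ and then $H\to\infty$. On this event $cHN^2\le\zeta_H\le CHN^2$. Hence the $\tau^N_{x,u}$ are tight, and it suffices to work up to $\zeta_H$ with $H$ fixed.

By (i), $L^N$ is asymptotically equicontinuous in $x$. It is monotone in $t$, and $\int(L^N_{t'}-L^N_t)\le C(t'-t)+o(1)$. So it is $C$-tight.

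From now on, $o(1)$ denotes a term tending to $0$ in probability, uniformly over edges and over times up to $\zeta_H$. Fix $I=[x,y]$, and use \eqref{identity} with $v,v'$ in the layers $j_N(x),j_N(y)$. The terms $\Xi$ and $g_0$ are $o(Nr(N))$. By \eqref{Tn}, $T(v)/(Nr(N))=\frac12U^N(x)+o(1)$, where $U^N=(L^N)^{\alpha+1}/(\alpha+1)$. The same holds for $v'$ and $y$.

\smallskip
\emph{Step 2: approximation of currents.}
Fix $\epsilon>0$. Call an edge $e$ \emph{regular} at time $s$ if $n_e(s)\ge\epsilon N$ and $e$ lies between $v$ and $v'$, at distance at least $m$ from both. Write $L_e$ for the current value of $L^N$ at the layer $\pi(e)$. By (i) and \eqref{rv},
\begin{equation}\label{flat}
\rho_f(s)=r(N)\,(L_e^\alpha+o(1))/b_f\qquad\text{for }|f-e|\le m .
\end{equation}
Apply \eqref{pert} with $\rho'=\rho(s)$ and $\rho=r(N)L_e^\alpha/b$. The last factor in \eqref{pert} decays exponentially, by Lemma~\ref{homog}(a). So for regular $e$ and every vertex $p$,
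\begin{equation}\label{approx}
i_s(e)=i^\circ(e)+o(1),\qquad\vartheta^p_s(e)=\bar\vartheta^p(e)+o(1).
\end{equation}
Edges and crossings which are not regular contribute $(O(\epsilon^\alpha)+o(1))Nr(N)$ to $\Gamma$ and to the sum \eqref{pot} for $g$. They contribute $(O(\epsilon^\beta)+o(1))N^2r(N)^2$ to the quadratic variation $[M]$. In the next two steps we let $\epsilon\to0$ after $N\to\infty$.

\smallskip
\emph{Step 3: the potential and the bracket.}
By Lemma~\ref{homog}(a), the flow $\bar\vartheta^p$ equals $-i^\circ/2$ to the left of $p$ and $i^\circ/2$ to its right, up to an error with bounded $\ell^1$ norm. Use the first formula in \eqref{pot} with this flow. By \eqref{flat}, \eqref{approx} and the definition of $h_j$,
\[
\frac{g_{\fl{N^2t}}(X_{\fl{N^2t}})}{Nr(N)}=Y^{N,I}_t+o(1).
\]
At inner vertices other than $v$ and $v'$, the increment of $M$ is $\rho_{\mathsf e_s}(s)\,i_s(\mathsf e_s)$. There are only $O(N)$ steps from $v$ and $v'$. Since $\sum_{k<n_e}(r(k)/a_e)^2=Nr(N)^2(L_e^\beta/\beta+o(1))/b_e$, we obtain
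\[
\frac{[M]_{\fl{N^2t}}}{(Nr(N))^2}=\frac1\beta\int_IL^N_t(z)^\beta\,dz+o(1).
\]
For two intervals with disjoint interiors, the covariation is $O(mNr(N)^2)$, which is negligible.

\smallskip
\emph{Step 4: the correction term vanishes.}
Let $\mathsf G(\cdot,p)$ be the potential of $\bar\vartheta^p$. By \eqref{pot}, $\mathsf G(p,p')=-\sum_e\bar\vartheta^p(e)\bar\vartheta^{p'}(e)/b_e$, which is symmetric in $p$ and $p'$. Put $\psi(p)=\frac12\mathsf G(p,p)$. The two off-diagonal terms cancel in
\begin{equation}\label{key}
\tfrac12\big(\bar\vartheta^{e^+}(e)+\bar\vartheta^{e^-}(e)\big)=\tfrac12b_e\big(\mathsf G(e^+,e^+)-\mathsf G(e^-,e^+)+\mathsf G(e^+,e^-)-\mathsf G(e^-,e^-)\big)=b_e\nabla\psi(e).
\end{equation}
The description of $\bar\vartheta^p$ in Step 3 gives $\psi(p)=-\frac18\sum_ei^\circ(e)^2/b_e+O(1)$. So $\psi$ has bounded oscillation.

Fix an orientation of each edge. By \eqref{approx} and \eqref{key}, a regular crossing of $e$ contributes
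\[
-\Delta_s\big(b_e\,i^\circ(e)\nabla\psi(e)\pm k_e+o(1)\big)
\]
to $\Gamma$. Here $|k_e|\le1$ does not depend on time, and the sign is the direction of the crossing.

By \eqref{w}, $\Delta_s=\alpha\rho_e(s)/n_e(s)+o(r(N)/N)$. Proposition~\ref{reg}(iii) and Abel summation then show that $\sum\pm\Delta_s=o(r(N))$ for each edge. The unsigned sum $\sum\Delta_s$ telescopes to $r(N)(L_e^\alpha+O(\epsilon^\alpha)+o(1))/b_e$. Hence
\[
\frac{\Gamma}{Nr(N)}=-\frac1N\sum_{j_N(x)\le\pi(e)<j_N(y)}L_e^\alpha\,i^\circ(e)\nabla\psi(e)+o(1).
\]
Split this sum into blocks of $\fl{\sqrt N}$ layers. On each block $L_e^\alpha$ is constant up to $o(1)$, and $\sum i^\circ\nabla\psi=O(1)$ by Lemma~\ref{homog}(b). Therefore $\Gamma=o(Nr(N))$.

\smallskip
\emph{Step 5: passage to the limit.}
We have shown that
\[
Y^{N,I}_t=\frac{M_{\fl{N^2t}}}{Nr(N)}+\frac12U^N_t(x)-\frac12U^N_t(y)+o(1).
\]
The stopped rescaled martingales have jumps $O(1/N)$ and bounded, $C$-tight brackets. They are therefore $C$-tight \cite[Theorem VI.4.13]{JS} and bounded in every $L^p$. The martingale property passes to the limit, both for them and for their compensated products. This gives (b) of Definition~\ref{field}.

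The bound in (a) is clear. If $Y^I>-R^I/2$ on a compact time interval, then for large $N$ the walk stays to the right of $x$, at a positive rescaled distance, during that interval. So $L(x)$ is constant there. The endpoint $y$ is treated in the same way. \qed

\section{Ray--Knight curves: proof of Proposition \ref{curves}}\label{four}

\subsection{A reference process}
Fix $\delta>0$ and a Brownian motion $B$. For $q\ge0$ put
\[
\hat\lambda(q)=(\beta q/\delta)^{1/\beta},\qquad\hat R=\delta\hat\lambda^\alpha,\qquad\hat\Theta=\hat\lambda^{\alpha+1}/(\alpha+1),
\]
so that $d\hat\Theta=dq/\hat R$. Let
\begin{equation}\label{skor}
\hat Y=B+\tfrac12(\hat U^--\hat U^+)
\end{equation}
be the Skorokhod reflection of $B$ in $[-\hat R/2,\hat R/2]$. Thus $\hat U^\pm$ are continuous and non-decreasing, start at $0$, and increase only when $\hat Y=\pm\hat R/2$.

For continuous boundaries at a positive distance from each other, the reflection exists, is unique and is adapted \cite{BKR}. The degeneracy at $q=0$ is harmless. Indeed $\alpha/\beta<1/2$, so almost surely $|B(q)|<\hat R(q)/2$ for all small $q>0$.

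Let $\hat\xi=\hat Y/\hat R$. It\^o's formula for $\hat Y^2/\hat R$ gives
\begin{equation}\label{sum}
\tfrac12(\hat U^-+\hat U^+)=\hat\Theta+2\int\hat\xi\,dB-\int\hat\xi^2\,d\hat R-\hat\xi^2\hat R .
\end{equation}
For $y\ge0$ let $q_y=\inf\{q:\hat U^-(q)>y\}$ and $\Phi(y)=\hat U^+(q_y)$. The random map $\Phi$ is non-decreasing.

\begin{lemma}\label{moments}
Write $y=l^{\alpha+1}/(\alpha+1)$. As $\delta\to0$, uniformly for $y$ in compact subsets of $(0,\infty)$, the variable $\Phi(y)-y$ has mean $\delta(l^\alpha+o(1))$, variance $\delta(4l^\beta/\beta+o(1))$, and fourth moment $O(\delta^2)$.
\end{lemma}

\begin{proof}
By \eqref{skor} and \eqref{sum}, $\hat U^-=\hat\Theta+\int(2\hat\xi-1)dB+O(\hat R)$. Therefore $\|\hat U^-(q)/\hat\Theta(q)-1\|_p\le C_p(\delta/\hat\lambda(q))^{1/2}$ whenever $\hat\lambda(q)\ge\delta$. Markov's inequality shows that $\hat\lambda(q_y)\to l$ in every $L^p$.

At time $q_y$ we have $\hat Y=-\hat R/2$, so $\Phi(y)-y=2B(q_y)+\hat R(q_y)$. The claims follow from optional stopping and the Burkholder--Davis--Gundy inequality.
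\end{proof}

\subsection{Coupling with independent reference processes}
Take an $\alpha$-field on a compact interval with dyadic endpoints. Cut this interval into intervals $I=[x,x+\delta]$ of length $\delta=2^{-k}$. Let $\tau$ be the first time at which $\max L$ reaches a fixed level $H$, and let $\chi=\min(\alpha,1/2)$.

\begin{lemma}\label{couple}
On an extension of the probability space there are independent Brownian motions $B^I$ and time changes $q^I_t$ with the following property. With probability tending to $1$ as $\delta\to0$, for all $I=[x,x+\delta]$ and all $t\le\tau$,
\[
|U_t(x)-\hat U^{-}(q^I_t)|+|U_t(x+\delta)-\hat U^{+}(q^I_t)|<\delta^{1+\chi/2},
\]
where $\hat U^\pm$ are constructed from $B^I$.
\end{lemma}

\begin{proof}
Let $\ell=\log(1/\delta)$. All bounds below hold uniformly in $I$ and $t\le\tau$, outside an event of probability $O(\delta^p)$ for every $p$. We write $A\lesssim A'$ for $A\le\ell^CA'$, and we drop the index $I$. We repeatedly use the inequality $P(\sup|M|\ge z,\ \langle M\rangle\le v)\le2e^{-z^2/2v}$ for continuous local martingales.

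\smallskip
\emph{Step 1: flatness.}
Let $I'\subset I$ be a dyadic interval of length $\delta'$, and let $u\in\{\delta,2\delta,4\delta,\dots\}$ with $u\le2H$. A union bound shows that $|M^{I'}|\le\log(1/\delta')\sqrt{\delta'u^\beta}$ as long as $\max_IL\le u$. By Definition~\ref{field}, the increment of $U$ across $I'$ is at most $2|M^{I'}|+\delta'u^\alpha$ in absolute value. Chaining gives $\osc_IU\le C\ell\sqrt{\delta u^\beta}$, and hence
\[
\osc_IL_t\le C\ell\sqrt{\delta\,(\delta+\textstyle\max_IL_t)} .
\]

Define $\lambda_t$ by $Q_t:=\langle M\rangle_t=\delta\lambda_t^\beta/\beta$. Let $l_0=\delta\ell^4$, and let $t_0$ be the time at which $\lambda$ reaches $l_0$. Before $t_0$ we have $\max_IL\le2l_0$. After $t_0$,
\begin{equation}\label{jensen}
\osc_IL\le C\ell\sqrt{\delta\lambda},\qquad R=\delta\lambda^\alpha\big(1+O(\ell^2\delta/\lambda)\big).
\end{equation}
For the second bound, expand $L^\alpha=(L^\beta)^{\alpha/\beta}$ around $\lambda^\beta$. The linear term integrates to zero over $I$.

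\smallskip
\emph{Step 2: the Brownian motions.}
Put $\Theta=\lambda^{\alpha+1}/(\alpha+1)$ up to $t_0$, and $d\Theta=dQ/R$ afterwards. Define $\lambda'$ by $\Theta=(\lambda')^{\alpha+1}/(\alpha+1)$, and set $R'=\delta(\lambda')^\alpha$ and $q_t=\delta(\lambda'_t)^\beta/\beta$. Let $M'=M$ up to $t_0$, and $dM'=\sqrt{R'/R}\,dM$ afterwards. Then $\langle M'\rangle_t=q_t$.

The martingales $M'$ of different intervals are orthogonal. By Knight's theorem \cite[Chapter V, (1.9)--(1.10)]{RY}, they have the form $B^I(q^I_t)$ with independent Brownian motions $B^I$. Let $Y'$, $\xi'$ and $U'^{\pm}$ denote the reference processes at time $q_t$. By construction,
\[
\hat R(q_t)=R'_t,\qquad\hat\Theta(q_t)=\Theta_t .
\]
Write also $\xi=Y/R$, $U^-=U(x)$ and $U^+=U(x+\delta)$. By Step 1 and \eqref{sum}, the quantities $U^\pm$, $U'^\pm$, $R$ and $R'$ are $\lesssim\delta^{1+\alpha}$ up to time $t_0$. It remains to consider $t\ge t_0$.

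By \eqref{jensen}, $d\Theta=(1+O(\ell^2\delta/\lambda))\lambda^\alpha d\lambda$. Since $\alpha>0$, integration gives $|\lambda'-\lambda|\le C\ell^2\delta$. Thus $|R'/R-1|\lesssim\delta/\lambda$, and $d\langle M-M'\rangle\lesssim(\delta/\lambda)^2dQ$. Moreover
\begin{equation}\label{int}
\int_{t_0}^{\tau}(\delta/\lambda)^2dQ\le\delta^3\int_{l_0}^Hl^{2\alpha-2}dl\lesssim\delta^{2+2\chi}.
\end{equation}
Hence $|M-M'|\lesssim\delta^{1+\chi}$.

\smallskip
\emph{Step 3: the reflected processes.}
Suppose that on $[s,t]$ the path $M'$ has both a rise and a fall larger than $R'_t$. Put $\eta=\frac12\sup_{[s,t]}|R-R'|$. We claim that
\begin{equation}\label{forget}
|Y_t-Y'_t|\le\eta+\osc_{[s,t]}(M-M').
\end{equation}
While $Y-Y'>\eta$, the process $Y$ is off its lower boundary and $Y'$ is off its upper boundary. So $(Y-Y')-(M-M')$ is non-increasing, and $Y'-M'$ is non-decreasing. The latter cannot hold throughout the rise. Thus $Y-Y'\le\eta$ at some time in $[s,t]$. Starting from the last such time gives the upper bound on $Y_t-Y'_t$. The lower bound uses the fall in the same way.

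Let $l_k=l_0+k\delta\ell^2$, and let $t_k$ be the time at which $\lambda'$ reaches $l_k$. Between $t_k$ and $t_{k+1}$, the clock $q$ covers a deterministic interval of length at least $c\ell^2(\delta l_{k+2}^\alpha)^2$. On that interval $B$ has a rise and a fall larger than $\delta l_{k+2}^\alpha$, except with probability $Ce^{-c\ell^2}$. On $[t_k,t_{k+2}]$, both $|R-R'|$ and the oscillation of $M-M'$ are $\lesssim\delta^2l_k^{\alpha-1}$. For $t\in[t_{k+1},t_{k+2}]$, apply \eqref{forget} with $s=t_k$. This yields
\begin{equation}\label{xi}
|Y-Y'|\lesssim\delta^2\lambda^{\alpha-1}\lesssim\delta^{1+\chi},\qquad|\xi-\xi'|\lesssim\delta/\lambda .
\end{equation}
On $[t_0,t_1]$ these bounds are trivial. Since $U^--U^+=2(Y-M)$, the differences $U^--U^+$ and $U'^--U'^+$ agree up to an error $\lesssim\delta^{1+\chi}$.

\smallskip
\emph{Step 4: the sums.}
After $t_0$, It\^o's formula for $Y^2/R$ gives
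\[
\tfrac12\,d(U^-+U^+)=d\Theta+2\xi\,dM-\xi^2dR-d(\xi^2R).
\]
By \eqref{sum}, the primed processes satisfy the same equation \emph{with the same $\Theta$}. We compare the other three terms.

By \eqref{xi} and \eqref{int}, $|\int\xi\,dM-\int\xi'dM'|\lesssim\delta^{1+\chi}$. By \eqref{xi}, $|\xi^2R-\xi'^2R'|\lesssim\delta^{1+\chi}$.

Finally, $dR/dQ$ lies between the extreme values of $\alpha L^{-\alpha-1}$ on $I$, while $dR'/dQ=\alpha\delta/(\lambda'R)$. By \eqref{jensen}, both equal $\alpha\lambda^{-\alpha-1}$ up to a relative error $\lesssim\sqrt{\delta/\lambda}$. Using \eqref{xi} once more,
\[
\Big|\int\xi^2dR-\int\xi'^2dR'\Big|\lesssim\int_{l_0}^H\sqrt{\delta/l}\;\delta\,l^{\alpha-1}dl\lesssim\delta^{1+\chi}.
\]
So the sums also agree up to an error $\lesssim\delta^{1+\chi}$, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{curves}}
We may assume that $\mathbb I$ is compact with dyadic endpoints. Let $\epsilon=\delta^{1+\chi/2}$, and let $\Phi_I$ be the map constructed from $B^I$. On the event in Lemma~\ref{couple},
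\begin{equation}\label{sandwich}
\Phi_I(U_t(x)-\epsilon)-\epsilon\le U_t(x+\delta)\le\Phi_I(U_t(x)+\epsilon)+\epsilon
\end{equation}
for all $I=[x,x+\delta]$ and all $t\le\tau$ with $U_t(x)\ge\epsilon$.

Consider a right curve from $(x,u)$, taken at time $S$, and let $I_k=[x+k\delta,x+(k+1)\delta]$. For $s\in\{-1,0,1\}$ define a Markov chain by
\[
y^s_0=\frac{u^{\alpha+1}}{\alpha+1},\qquad y^s_{k+1}=\Phi_{I_k}(y^s_k+s\epsilon)+s\epsilon .
\]
Fix a small $\eta>0$. Freeze each chain at the value $\eta$ as soon as it is at most $\eta$, and do the same with the sequence $U_S(x+k\delta)$. Suppose that \eqref{sandwich} holds and $S\le\tau$. Then, by monotonicity, both this sequence and $y^0$ lie between $y^{-1}$ and $y^1$.

We have $\epsilon=o(\delta)$. By Lemma~\ref{moments} and the diffusion approximation for Markov chains \cite[Corollary 7.4.2]{EK}, all three chains converge in law to the solution of
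\[
dU=L^\alpha dx+2\sqrt{L^\beta/\beta}\;dB(x),\qquad U=\frac{L^{\alpha+1}}{\alpha+1},
\]
stopped at $\eta$. By It\^o's formula this equation reads $dL=\beta^{-1}dx+2\sqrt{L/\beta}\,dB$, which is the equation of $Z_u$.

The chains $y^{-1}\le y^1$ are ordered and have the same limit law. Hence their uniform distance tends to $0$ in probability. Moreover, $P(S\le\tau)\to1$ as $H\to\infty$, and the chains do not depend on $H$. So the frozen sequence $U_S(x+k\delta)$ differs from $y^0$ by $o(1)$ in probability.

Left curves are treated by exchanging $\hat U^-$ and $\hat U^+$. For any finite family of curves, the chains $y^0$ are fixed functions of the independent motions $B^I$. Their joint law therefore does not depend on the field or on the times $S$. Chains which use disjoint sets of intervals are independent. Let $\delta\to0$ and then $\eta\to0$. \qed

\section{The boundary of the range: proofs of Propositions \ref{escape} and \ref{absorb}}\label{five}

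\subsection{A gluing inequality}
An event or random variable is \emph{decided in} a window $J'$ if it is a function of the trace on $J'$ up to a stopping time which is almost surely finite for every $J'$-walk. We write $\underline P$ and $\overline P$ for the infimum and supremum of its probability over all $J'$-walks with the given starting vertex.

\begin{lemma}\label{glue}
Fix $J=[j_-,j_+]$, a starting vertex, and $j_-<y_1\le\dots\le y_n\le j_+$. Let $A_i$ be decided in $[j_-,y_i-1]$, and let $B_i$ be decided in $[y_i,j_+]$. There are $p_i\ge0$ with $\sum p_i\le1$ such that:
\begin{enumerate}[(a)]
\item $p_1+\dots+p_i\ge\underline P(A_i)$;
\item $p_i\ge\underline P(A_i)$ if $A_i$ is disjoint from $A_1,\dots,A_{i-1}$;
\item for every $J$-walk and every event $F$ with $F\cap A_i\subset B_i$ for all $i$,
\[
P(F)\le\sum_ip_i\overline P(B_i)+1-\sum_ip_i .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
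Call a function of finite paths in $G_{J'}$ a \emph{$J'$-martingale} if it is unchanged by steps from $\partial_\pm$, and has mean zero increments under \eqref{rule} at inner vertices. It is then also a martingale in this sense for every larger window.

Let $f\in[0,1]$ be decided in $J'$. For a finite path $\omega$, let $v(\omega)$ be the infimum of the mean of $f$ over all continuations of $\omega$ as a $J'$-walk. If $\omega$ ends at an inner vertex, then $v(\omega)$ is the average of $v(\omega e)$ under \eqref{rule}. Otherwise $v(\omega)\le v(\omega e)$ for every next edge $e$.

Define $\mathfrak m(\varnothing)=v(\varnothing)$. At inner vertices put $\mathfrak m(\omega e)=\mathfrak m(\omega)v(\omega e)/v(\omega)$, with $0/0=0$. At $\partial_\pm$ put $\mathfrak m(\omega e)=\mathfrak m(\omega)$. By induction $0\le\mathfrak m\le v$. Thus $\mathfrak m$ is a non-negative $J'$-martingale which starts at $\inf Ef$, and whose final value is decided in $J'$ and is at most $f$.

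Apply this construction successively in the windows $[j_-,y_i-1]$, to $f=(1-\sum_{k<i}f_k)\ind_{A_i}$. Call the resulting martingale $\mathfrak m_i$, its initial value $p_i$, and its final value $f_i$. Then $\sum f_i\le1$, and $f_i$ vanishes off $A_i$. This gives (b). Since $Ef_k=p_k$ for every walk,
\[
p_1+\dots+p_i=\inf E\Big[\sum_{k<i}f_k+\Big(1-\sum_{k<i}f_k\Big)\ind_{A_i}\Big]\ge\underline P(A_i),
\]
which is (a).

Let $\mathfrak u_i$ be the supremum of the conditional probability of $B_i$ over all continuations of the current trace on $[y_i,j_+]$. It has mean zero increments at inner vertices of that window, and it does not increase at any other step. The process $\mathfrak m_i$ moves only at inner vertices of the complementary window. Hence $\mathfrak m_i\mathfrak u_i$ is a supermartingale, and $E[f_i\ind_{B_i}]\le p_i\overline P(B_i)$. Now take expectations in $\ind_F\le\sum f_i\ind_{B_i}+1-\sum f_i$.
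\end{proof}

It matters that the weights in (c) sum to exactly $1$. In the induction below, the only gain at bounded local times is a very small probability of extinction, and a multiplicative loss at each step could outweigh it.

\subsection{Descent of a curve}
Fix $u>\eta>0$ and a dyadic grid $0<x_1<\dots<x_n=\bar x$. Let $j_-$ and $y_i$ be the left and right cuts of $J_N[0,x_i]$. With all quantities evaluated at time $\tau^N_{0,u}$, put
\begin{align*}
A_i&=\big\{L^N(x_k)>\eta\text{ for }k<i,\ \ L^N(x_i)<\eta,\ \ K(y_i)\le C_1\eta N,\ \ K(j_-)\ge uN/C_1\big\},\\
A_*&=\big\{L^N(x_k)>\eta\text{ for all }k\le n\big\}.
\end{align*}
These events are disjoint. The event $A_i$ is decided in $J_N[0,x_i]$, and $A_*$ is decided in $J_N[0,\bar x]$.

\begin{lemma}\label{descent}
There is $C_1$, depending only on $w$ and $D$, with the following property. Given $u,\eta,\bar x$ and $\epsilon>0$, for every sufficiently fine grid and all large $N$, uniformly in the origin and the starting vertex,
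\[
\sum_i\underline P(A_i)\ge P(Z_u(\bar x)=0)-\epsilon,\qquad\underline P(A_*)+\sum_i\underline P(A_i)\ge1-\epsilon .
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{reg}(ii) at scale $HN$ with $z=N^{-1/4}$, and let $N\to\infty$ and then $H\to\infty$. For a suitable $C_1$, this shows that removing the two conditions on $K$ changes the probability of $A_i$ by $o(1)$.

Now take walks which nearly attain the infimum. Propositions~\ref{window} and \ref{curves} and the portmanteau theorem give
\[
\liminf_N\underline P(A_i)\ge P\big(Z_u(x_k)>\eta\text{ for }k<i,\ \ 0<Z_u(x_i)<\eta\big).
\]
Similarly, $\liminf_N\underline P(A_*)\ge P(Z_u(x_k)>\eta\text{ for all }k)$. The process $Z_u$ is continuous and its marginals have no atom at $\eta$. So the probabilities of these disjoint events for $Z_u$ sum to nearly $1$ when the grid is fine. The last of them is disjoint from $\{Z_u(\bar x)=0\}$.
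\end{proof}

\subsection{Proof of Proposition \ref{escape}}
Let $J=[j_-,j_+]$ have $n$ layers, and let $F$ be the event in the definition of $\fq(k,n)$. Say that an event \emph{has type $(k',d)$} if it is decided in the first $d$ layers and implies that $K(j_-+d)\le k'$ as long as $K(j_-)\le k$. For events of types $(k_i,d_i)$, listed in non-decreasing order of $d_i$, Lemma~\ref{glue} gives
\begin{equation}\label{rec}
P(F)\le\sum_ip_i\,\fq(k_i,n-d_i)+1-\sum_ip_i ,
\end{equation}
where $\fq(0,\cdot)=0$. We use three kinds of events.

\smallskip
\emph{Descent.} Apply Lemma~\ref{descent} with $N=k$, $u=2C_1$ and $\bar x=1$, choosing the origin so that its windows begin at $j_-$. Let $p=\frac12P(Z_u(1)=0)>0$. For every small $\eta$ and all $k\ge k_0(\eta)$, we get disjoint events of types $(\fl{C_1\eta k},d_i)$ with $d_i\le C_2k$. Their lower probabilities sum to at least $p$. Neither $p$ nor $C_2$ depends on $\eta$.

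\smallskip
\emph{Extinction.} For $k<k_0$ there is an event of type $(0,1)$ with lower probability at least some $c_0(k_0)>0$. Indeed, it suffices that each of the first $k$ steps from $\partial_-$ is immediately reversed.

\smallskip
\emph{Limited growth.} There is $l_0\ge4$ with $2^{l_0/2}\ge C_2$ such that, for all $k\ge1$ and $l\ge l_0$, some event of type $(2^lk,\lceil2^{l/2}k\rceil)$ has lower probability at least $1-2^{-l}$. To see this, apply Proposition~\ref{reg}(ii) in the first $\lceil2^{l/2}k\rceil$ layers, with $N=2^lk$ and $z=3\cdot2^{-l/2}$. As long as $K(j_-)\le k+1$ and $t\le\zeta$, every count is at most
\[
C(k+1)+(Cz^c+\epsilon_N)N\le N/(2D^2).
\]
So $\zeta$ is not reached, and no cut is crossed more than $N$ times. The exceptional probability is at most $C\exp(-c2^{l/6})+C4^{-l}\le2^{-l}$.

\smallskip
Suppose that $k\le2^{-l_0}n$. List first the descent events if $k\ge k_0$, or the extinction event if $k<k_0$. Then list the limited growth events for $l_0\le l\le l_1$, where $l_1=\max\{l:2^lk\le n\}$. Let $(k',d)$ be a random pair which equals $(k_i,d_i)$ with probability $p_i$, and $(2^{l_1+1}k,0)$ with the remaining probability. By Lemma~\ref{glue}(a),
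\begin{equation}\label{tails}
P(k'>2^lk)\le2^{-l}\quad(l\ge l_0),\qquad d\le n/2,\qquad d\le C\sqrt{k\max(k,k')} .
\end{equation}
For $k\ge k_0$, Lemma~\ref{glue}(b) gives
\[
E(k'/k)^\gamma\le\theta:=p\,(C_1\eta)^\gamma+(1-p)2^{l_0\gamma}+\sum_{l\ge l_0}2^{-l}\big(2^{(l+1)\gamma}-2^{l\gamma}\big).
\]
At $\gamma=0$ we have $\theta=1$, and the derivative in $\gamma$ there is negative if $\eta$ is small. Fix such an $\eta$, and then fix $\gamma\in(0,1/4)$ with $\theta<1$.

Put $f(0)=0$, and $f(k)=A+k^\gamma$ for $k\ge1$. For $k<k_0$ we have $Ef(k')\le(1-c_0)A+Ck_0^\gamma$, which is at most $A$ if $A$ is large. Thus, for all $k\ge1$, using \eqref{tails} for the second bound,
\[
Ef(k')\le f(k)-(1-\theta)k^\gamma,\qquad E[d\,f(k')]\le C_3k^{1+\gamma}.
\]

Let $c_1=\min\{2^{-l_0},(1-\theta)/(2C_3)\}$. We show by induction on $n$ that $\fq(k,n)\le f(k)(c_1n)^{-\gamma}$. This is trivial for $k>c_1n$. Otherwise use \eqref{rec} and the induction hypothesis, noting that $k'>n$ in the remaining outcome. Since $(n-d)^{-\gamma}\le n^{-\gamma}(1+2d/n)$,
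\[
P(F)\le(c_1n)^{-\gamma}\Big(f(k)-(1-\theta)k^\gamma+\frac{2C_3k^{1+\gamma}}n\Big)\le f(k)(c_1n)^{-\gamma}.
\]
As $f(k)\le(A+1)k^\gamma$, the proposition follows. \qed

\subsection{Proof of Proposition \ref{absorb}}
Move the origin so that $x$ becomes $0$. The walk then starts at or to the left of layer $j_N(0)$. Fix dyadic $0<\bar x<y$. Consider the trace of $X$ on the window which has the same left cut as $J_N[0,\bar x]$ and has right cut $j_N(y)$. Take a grid as in Lemma~\ref{descent}. Let $F$ be the event that, at time $\tau^N_{0,u}$,
\[
\min_iL^N(x_i)<\eta\qquad\text{and}\qquad L^N(y)>0 .
\]
The event $F\cap A_*$ is empty. On $F\cap A_i$ the trace reaches $\partial_+$ with at most $C_1\eta N$ crossings of cut $y_i$. Lemmas~\ref{glue} and \ref{descent} and Proposition~\ref{escape} give
\[
\limsup_NP(F)\le C\left(\frac{\eta}{y-\bar x}\right)^\gamma+\epsilon .
\]
Since $F$ is defined by open conditions, the same bound holds for any limiting profile. That profile is continuous, by Proposition~\ref{window}. Refine the grid, and then let $\epsilon,\eta\to0$. We find that, almost surely, a profile with a zero in $[0,\bar x]$ vanishes at $y$. As $\bar x<y$ were arbitrary dyadic numbers, the proof is complete. \qed

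\appendix

\section{Proofs of technical results -- geometry of strips}\label{app}

\begin{proof}[Proof of Lemma \ref{decay}]
For $1\le k<d$, let $\mathsf E(k)$ be the sum of $\rho_fi(f)^2$ over the edges with both endpoints in the layers $\pi(e)-k,\dots,\pi(e)+k$. Summation by parts expresses $\mathsf E(k)$ as the sum of $g(f^-)i(f)$ over the edges leaving this set of layers. These edges form at most two cuts.

The flux through each of these cuts is zero, so in each of them we may subtract a constant from $g$. Since layers are connected, the oscillation of $g$ on a layer is at most the sum of $\rho_f|i(f)|$ over its edges. Hence
\[
\mathsf E(k-1)\le\mathsf E(k)\le C\kappa\big(\mathsf E(k+1)-\mathsf E(k-1)\big).
\]
Iterate this inequality, and use $\rho_ei(e)^2\le\mathsf E(1)$ and $\mathsf E(k)\le C(d+1)\max\rho$.
\end{proof}

\begin{proof}[Construction of $h$ and proof of Lemma \ref{homog}]
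The difference of two currents with unit flux has zero flux. Apply Lemma~\ref{decay} with $\rho=1/b$. It shows that the currents $\bar\imath^{\,\partial_-\partial_+}$ converge as $J\uparrow\Z$ to a current $i^\circ$ on $G$, which is divergence free, has unit flux, and satisfies $|i^\circ|\le1$. It also shows that $i^\circ$ is the only bounded divergence free current with unit flux. This defines $h$.

For (a), apply Lemma~\ref{decay} to $\bar\imath^{\,vv'}-i^\circ$ between $v$ and $v'$, and to $\bar\imath^{\,vv'}$ elsewhere. For (b), sum by parts. This leaves one term at each end, in which $\psi$ is constant up to $O(\|\nabla\psi\|_\infty)$ and $i^\circ$ has total flux $1$.

Taking $\psi=h$ in (b) gives $h=h_j+O(1)$ on $V_j$. Finally, $c\le h_{j+1}-h_j\le C$, because $i^\circ$ is bounded and has unit flux through cut $j$.
\end{proof}

\begin{proof}[Graphs roughly isometric to $\Z$ have layers]
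Let $G$ be connected with bounded degrees, and let $\varphi:V\to\Z$ be a rough isometry. For a large $K$, choose vertices $o_j$ with $|\varphi(o_j)-jK|\le C$. Assign each vertex to the nearest $o_j$, breaking ties by the smallest index. The resulting cells $V_j$ have bounded size. They are connected, because a geodesic from a vertex of $V_j$ to $o_j$ stays in $V_j$.

Suppose that $V_j$ is adjacent to $V_k$ with $k\ge j+2$. Then some path from $o_j$ to $o_k$ lies in $V_j\cup V_k$. Since $\varphi$ has bounded increments, this path passes within a distance of $o_{j+1}$ which is bounded independently of $K$. For large $K$ it therefore meets $V_{j+1}$, a contradiction.
\end{proof}

\begin{thebibliography}{KMMP26}

\bibitem[ABGK20]{ABGK}
G.~Amir, I.~Benjamini, O.~Gurel-Gurevich, and G.~Kozma.
Random walk in changing environment.
\emph{Stochastic Process. Appl.}, 130, 2020. arXiv:1504.04870.

\bibitem[BKR09]{BKR}
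K.~Burdzy, W.~Kang, and K.~Ramanan.
The Skorokhod problem in a time-dependent interval.
\emph{Stochastic Process. Appl.}, 119:428--452, 2009.

\bibitem[Dav90]{Dav}
B.~Davis.
Reinforced random walk.
\emph{Probab. Theory Related Fields}, 84:203--229, 1990.

\bibitem[EK86]{EK}
S.~N. Ethier and T.~G. Kurtz.
\emph{Markov processes: characterization and convergence}.
Wiley, 1986.

\bibitem[JS03]{JS}
J.~Jacod and A.~N. Shiryaev.
\emph{Limit theorems for stochastic processes}.
Springer, second edition, 2003.

\bibitem[KMMP26]{KMMP}
E.~Kosygina, L.~Mar\^ech\'e, T.~Mountford, and J.~Peterson.
Functional limit theorems for self-interacting random walks.
arXiv:2610.28935, 2026.

\bibitem[KMP22]{KMP}
E.~Kosygina, T.~Mountford, and J.~Peterson.
Convergence and non-convergence of scaled self-interacting random walks to Brownian motion perturbed at extrema.
arXiv:2208.02589, 2022.

\bibitem[KP25]{KP}
E.~Kosygina and J.~Peterson.
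Convergence of rescaled ``true'' self-avoiding walks to the T\'oth--Werner ``true'' self-repelling motion.
Preprint, 2025.

\bibitem[KSS18]{KSS}
D.~Kious, B.~Schapira, and A.~Singh.
Once reinforced random walk on $\Z\times\Gamma$.
arXiv:1807.07167, 2018.

\bibitem[MR05]{MR}
F.~Merkl and S.~W.~W. Rolles.
Edge-reinforced random walk on a ladder.
\emph{Ann. Probab.}, 33:2051--2093, 2005.

\bibitem[PR24]{PR}
B.~Park and S.~Ray.
Random walk in slowly changing environments.
arXiv:2406.14914, 2024.

\bibitem[RY99]{RY}
D.~Revuz and M.~Yor.
\emph{Continuous martingales and Brownian motion}.
Springer, third edition, 1999.

\bibitem[T\'ot96]{T}
B.~T\'oth.
Generalized Ray--Knight theory and limit theorems for self-interacting random walks on $\Z^1$.
\emph{Ann. Probab.}, 24:1324--1367, 1996.

\bibitem[TW98]{TW}
B.~T\'oth and W.~Werner.
The true self-repelling motion.
\emph{Probab. Theory Related Fields}, 111:375--452, 1998.

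\bibitem[Yu26]{Yu}
Y.~Yu.
The polynomially self-repelling motion.
arXiv:2610.38591, 2026.

\end{thebibliography}

\end{document}
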